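# Algebraic curvature tensors whose skew-symmetric curvature operator has constant rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\ne0$ be an algebraic curvature tensor in signature $(p,q)$ whose skew-symmetric curvature operator has constant rank $2n$ on the spacelike $2$ planes. We show that if $q\ge3n+2$, then $R$ satisfies the Gauss equation of a submanifold of codimension $n$ in a flat space. For $n=1$ this is a theorem of Gilkey and Zhang. We also determine, for all large $q$, the signatures in which the rank must be $2$: if $q\ge2^{15}$, tensors of higher rank exist if and only if $p\ge q$. For every $q$, the rank is $2$ if $p\le q-300$. We apply these results to Ivanov-Petrova tensors and manifolds.

## §1 Introduction

The curvature tensor of a pseudo-Riemannian manifold has the symmetries
$$R(x,y,z,w)=-R(y,x,z,w)=R(z,w,x,y),\tag{1.1.a}$$
$$R(x,y,z,w)+R(y,z,x,w)+R(z,x,y,w)=0.\tag{1.1.b}$$
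Let $V$ be a real vector space of dimension $m=p+q$ with a non-degenerate inner product $\langle\cdot,\cdot\rangle$ having $p$ timelike and $q\ge2$ spacelike directions. A $4$ tensor on $V$ with these symmetries is an *algebraic curvature tensor*. It defines skew-symmetric operators $R(x,y)$ by $\langle R(x,y)z,w\rangle=R(x,y,z,w)$.

A subspace is *spacelike* if the inner product is positive definite on it. We say that $R$ has *rank $r$* if $R(x,y)$ has rank $r$ whenever $x$ and $y$ span a spacelike $2$ plane. The rank is even. We say that $R$ is *Ivanov-Petrova* if the Jordan normal form of $R(x,y)$ is the same for all orthonormal spacelike pairs.

Set $(\xi\wedge\zeta)z:=\langle\zeta,z\rangle\xi-\langle\xi,z\rangle\zeta$. A self-adjoint map $\phi$ of $V$ defines an algebraic curvature tensor
$$R_\phi(x,y):=\phi x\wedge\phi y .$$
Gilkey and Zhang [9] proved that if $q\ge5$, the tensors of rank $2$ are exactly the $\pm R_\phi$ for which $\ker\phi$ contains no spacelike vector. Two questions remain: when is the rank necessarily $2$, and what are the tensors of higher rank? The following results on the first question are due to Gilkey, Leahy and Sadofsky [7], Zhang [16], and Stavrov [15]; see also [8, Theorem 1.1].

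**1.1 Theorem.** *A non-zero tensor of rank $r$ has $r=2$ in each of the following cases.*

1. *$p\le1$, and $q=5$, $q=6$ or $q\ge9$.*
2. *$p=2$, $q\ge10$, and neither $q$ nor $q+2$ is a power of $2$.*
3. *$q\ge11$, $p\le(q-6)/4$, and none of $q,q+1,\dots,q+p$ is a power of $2$.*

Nikolayevsky [13] obtained the same conclusion for Ivanov-Petrova tensors in signature $(0,7)$. Tensors of rank $4$ occur in signature $(0,4)$ [11] and in signature $(2q,q)$ [8].

Our main result removes the conditions on powers of $2$ and gives the optimal bound on $p$ for large $q$. All logarithms are to base $2$.

**1.2 Theorem.**

1. *Suppose that one of the following conditions holds:*
   - *(a) $q\ge2^{15}$ and $p<q$;*
   - *(b) $p\le q-300$;*
   - *(c) $q\ge11$ and $p\le(q-5)/3$.*

   *Then every non-zero algebraic curvature tensor of constant rank has rank $2$. It equals $\pm R_\phi$, where $\phi$ is self-adjoint and $\ker\phi$ contains no spacelike vector.*
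2. *If $p\ge q$, there is an algebraic curvature tensor of rank $4$.*

The proof rests on a classification of tensors of higher rank, which places no restriction on $p$. We say that an $n$-tuple $(\phi_1,\dots,\phi_n)$ of self-adjoint maps is *admissible* if the $2n$ vectors $\phi_ix,\phi_iy$ are linearly independent whenever $x$ and $y$ span a spacelike $2$ plane.

**1.3 Theorem.** *Let $n\ge1$ and let $k:=\lfloor2\log(2n)\rfloor+3$.*

1. *If $(\phi_1,\dots,\phi_n)$ is admissible and $\varepsilon_i=\pm1$, then $\sum_i\varepsilon_iR_{\phi_i}$ has rank $2n$.*
2. *Every algebraic curvature tensor of rank $2n$ has this form if one of the following conditions holds:*
   - *(a) $q\ge3n+2$;*
   - *(b) $q\ge2n+k$;*
   - *(c) $k(2n+k-q+\log q)\le(q-6)/2$.*

For $n=1$, condition (a) is the hypothesis $q\ge5$ of [9]. The fact that a sum of $n$ tensors $\pm R_\phi$ has rank at most $2n$ on every plane was used in [4]; assertion (2) is a converse. It also has a geometric meaning. Give $V\oplus\mathbb R^n$ the metric $\langle\cdot,\cdot\rangle\oplus\operatorname{diag}(\varepsilon_i)$. By the Gauss equation, $\sum_i\varepsilon_iR_{\phi_i}$ is the curvature tensor at the origin of the graph of $v\mapsto\frac12(\langle\phi_1v,v\rangle,\dots,\langle\phi_nv,v\rangle)$.

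Combining Theorem 1.2 with [9, 10] gives the following classification.

**1.4 Theorem.** *Let $(p,q)$ satisfy one of the conditions of Theorem 1.2 (1).*

1. *A tensor $R\neq0$ is Ivanov-Petrova if and only if $R=cR_\phi$, where $c\ne0$, $\phi$ is self-adjoint, and $\phi^2=\operatorname{id}$.*
2. *Let $(M,g)$ be connected of signature $(p,q)$, with non-zero Ivanov-Petrova curvature tensor at each point. Then $(M,g)$ has constant curvature or is locally a warped product $\varepsilon dt^2+(\varepsilon\kappa t^2+At+B)\,ds^2_\kappa$. Here $\varepsilon=\pm1$, $ds^2_\kappa$ has constant curvature $\kappa$, and $A^2\ne4\varepsilon\kappa B$.*

The example in signature $(0,4)$ shows that Theorem 1.2 (1a) needs some lower bound on $q$. The constants $2^{15}$ and $300$ come from the method, and we have not optimized them. For smaller $q$ we do not decide whether $p<q$ suffices, and a few cases of Theorem 1.1 with $q\le10$ lie outside Theorem 1.2. Nor do we claim that the range in Theorem 1.3 (2), or in Theorem 1.4, is optimal.

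The paper is organized as follows. In §2 we study pairs of planes each of which lies in the kernel of the curvature operator of the other, and we introduce an integer $t$. In §3 we show that if such a pair exists and $t\le n$, then $R$ satisfies the Gauss equation. In §4 we study bundles over projective space, and in §5 we prove Theorem 1.3. In §6 we use complex cobordism to bound the dimension of $\ker R(x,y)$ from below. Theorems 1.2 (1) and 1.4 are proved in §7. We give examples, and prove Theorem 1.2 (2), in §8.

## §2 Some technical preliminaries

Through §7, $R$ has rank $2n>0$ and $d:=m-2n$. The spacelike pairs form a non-empty open subset of $V\times V$, so $\operatorname{Rank}R(x,y)\le2n$ for all $x,y\in V$. We call $(x,y)$ *regular* if equality holds. Set
$$K(x,y):=\ker R(x,y),\qquad E(x,y):=\operatorname{Range}R(x,y)=K(x,y)^\perp .$$
For $x,u\in V$, define
$$\Phi(x,u)a:=R(x,a)u,\qquad N(x,u):=\ker\Phi(x,u),\qquad C(x,u):=\operatorname{Range}\Phi(x,u).$$
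By (1.1.a), the adjoint of $\Phi(x,u)$ is $\Phi(u,x)$. Hence $N(x,u)=C(u,x)^\perp$.

The first lemma is standard in the theory of spaces of matrices of bounded rank; compare Flanders [6].

**2.1 Lemma.** *Let $A(s)$ be a smooth family of linear maps with $\operatorname{Rank}A(s)\le\operatorname{Rank}A(0)$. Every $u\in\ker A(0)$ extends to a smooth curve $u(s)\in\ker A(s)$ for small $s$, and $A'(0)u\in\operatorname{Range}A(0)$.*

*Proof.* The rank is constant near $s=0$, so the kernels form a vector bundle. Now differentiate $A(s)u(s)=0$. ∎

If $A=R(x,y)$, then $\omega(Az,Aw):=\langle Az,w\rangle$ defines a symplectic form on $E(x,y)$.

**2.2 Lemma.** *Let $(x,y)$ be regular and let $u,v\in K(x,y)$.*

1. *We have $C(x,u)+C(y,u)\subset E(x,y)$ and $x,y\in K(u,v)$.*
2. *For all $a,b\in V$,*
$$R(u,v,a,b)=\omega(\Phi(y,v)a,\Phi(x,u)b)-\omega(\Phi(y,u)a,\Phi(x,v)b).\tag{2.2.a}$$

*Proof.* Expand $R(x+sa,y+sb)=A+sA_1+s^2A_2$. Then $A_2=R(a,b)$ and $A_1u=\Phi(x,u)b-\Phi(y,u)a$. By Lemma 2.1, $A_1u\in E(x,y)$. Thus $R(x,b,u,v)=R(y,a,u,v)=0$ for all $a,b$, and assertion (1) follows from (1.1.a).

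Let $u+su_1+s^2u_2+\cdots$ be a curve in the kernels. Then $Au_1=-A_1u$ and $\langle A_2u+A_1u_1,v\rangle=0$. Hence
$$R(a,b,u,v)=\langle A_1v,u_1\rangle=\omega(A_1v,Au_1)=\omega(A_1u,A_1v).$$
The terms which are bilinear in $(a,b)$ give assertion (2). ∎

We define
$$\begin{aligned}\mathcal I&:=\{(x,y,u):(x,y)\text{ is regular},\ u\in K(x,y)\},\\
\mathcal Z&:=\{(x,y,u,v):(x,y)\text{ and }(u,v)\text{ are regular},\ u,v\in K(x,y)\},\\
t&:=\max\{\operatorname{Rank}\Phi(x,u):(x,y,u)\in\mathcal I\}\le2n .\end{aligned}$$
The set $\mathcal Z$ is preserved by a change of basis in either plane. By Lemma 2.2 (1), it is also preserved by interchanging $(x,y)$ and $(u,v)$.

The set $\mathcal I$ is an algebraic vector bundle over a Zariski open subset of $V\times V$, and $\mathcal Z$ is Zariski open in the direct sum of two copies of this bundle. So non-empty Zariski open subsets of $\mathcal I$ and of $\mathcal Z$ are dense in the usual topology. In particular, $\operatorname{Rank}\Phi(x,u)=t$ on a dense subset of each.

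**2.3 Lemma.** *Let $k$ be as in Theorem 1.3. Suppose that $K(u_0,v_0)$ contains a spacelike subspace of dimension $k$ for some regular pair $(u_0,v_0)$. Then $\mathcal Z\ne\emptyset$ and $t\le n$.*

*Proof.* Consider the points of $\mathcal Z$ at which $x$ and $y$ lie in a spacelike subspace $\tau\subset K(u,v)$ of dimension $k$. They form an open set, which is non-empty by Lemma 2.2 (1). Choose such a point with $\operatorname{Rank}\Phi(x,u)=t$. Put $N:=N(x,u)$ and $C:=C(x,u)$. Lemma 2.2 (1), applied to $(u,v)$, shows that $\tau\subset N$. Let
$$T:=\{\alpha\in V:R(x,b')\alpha\in C\text{ for all }b'\in N\}.$$

Let $b\in N$ with $(x,b)$ regular. We claim that
$$T=\{\alpha\in V:R(x,b)\alpha\in C\}.\tag{2.3.a}$$
One inclusion is clear. For the other, suppose $R(x,b)\alpha=-R(x,\beta)u$. Choose a smooth curve $u(s)\in K(x,b+s\beta)$ with $u(0)=u$. Differentiating shows that $u'(0)-\alpha\in K(x,b)$. After adding $s$ times another curve in these kernels, we may assume $u'(0)=\alpha$. We have $\operatorname{Rank}\Phi(x,u(s))\le t$, so Lemma 2.1 gives $\Phi(x,\alpha)N\subset C$. Thus $\alpha\in T$, as claimed.

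Since $u\in K(x,b)$, we have $C\subset E(x,b)$. So (2.3.a) gives $\dim T=d+t$ and $R(x,b)T=C$. The radical of the skew form $\langle R(x,b)\cdot,\cdot\rangle$ on $T$ is therefore $T\cap C^\perp$, which does not depend on $b$.

Let $w:=\dim T/(T\cap C^\perp)\le2n$, and suppose $w>0$. As $b$ ranges over a complement of $\mathbb Rx$ in $\tau$, we obtain a $(k-1)$ dimensional space of real skew $w\times w$ matrices whose non-zero members are invertible. Adjoining the identity gives a $k$ dimensional space of matrices whose non-zero members are invertible. By Adams' theorem [1], $k\le\rho(w)$, where $\rho$ is the Radon-Hurwitz function. But $\rho(w)\le2\log w+2<k$.

Thus $w=0$ and $T\subset C^\perp$. This gives $d+t\le m-t$, so $t\le n$. ∎

## §3 The Gauss equation

This section is purely algebraic. We regard $\xi\otimes\zeta$ as the operator $z\mapsto\langle\zeta,z\rangle\xi$.

**3.1 Lemma.** *If $\mathcal Z\neq\emptyset$ and $t\le n$, then $R=\sum_{i=1}^n\varepsilon_iR_{\phi_i}$, where the $\phi_i$ are self-adjoint and $\varepsilon_i=\pm1$.*

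*Proof.* Let $U$ be the image of $\mathcal Z$ under $(x,y,u,v)\mapsto(x,y)$. It is a non-empty Zariski open subset of $V\times V$. The functions on $U$ constructed below are smooth and rational. Such a function is independent of $y$ if its derivative in $y$ vanishes.

*Step 1: the subspaces $J(x)$.* Let $(x,y,u,v)\in\mathcal Z$. By (2.2.a), $N(x,u)\cap N(x,v)\subset K(u,v)$. The space $K(u,v)$ has codimension $2n$, while $N(x,u)$ and $N(x,v)$ have codimension at most $n$. Hence both have codimension exactly $n$, so $t=n$, and
$$N(x,u)+N(x,v)=V,\qquad C(u,x)\oplus C(v,x)=E(u,v).\tag{3.1.a}$$

Lemma 2.1, applied to $\Phi(x,u+sv)$, gives $\Phi(x,v)N(x,u)\subset C(x,u)$. By (3.1.a), $C(x,v)\subset C(x,u)$. For fixed $(x,y,u)$, the possible vectors $v$ are dense in $K(x,y)$. Therefore
$$J(x,y):=\sum_{w\in K(x,y)}C(x,w)$$
equals $C(x,u)$ and has dimension $n$.

If $b\in N(x,u)$ and $s$ is small, then $(x,y+sb)\in U$ and $u\in K(x,y+sb)$. So $J(x,y+sb)=C(x,u)$. The derivative of $J$ in $y$ thus vanishes on $N(x,u)$, and likewise on $N(x,v)$. By (3.1.a) it vanishes identically, and we write $J(x,y)=J(x)$. Using the symmetry of $\mathcal Z$, we have at every point of $\mathcal Z$
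$$C(x,u)=J(x),\qquad N(x,u)=J(u)^\perp,\qquad E(x,y)=J(x)\oplus J(y).\tag{3.1.b}$$

*Step 2: linear frames on a plane.* Let $(x,y,u,v)\in\mathcal Z$ and let $\pi:=\operatorname{Span}\{x,y\}$. Choose a basis $a_1,\dots,a_n$ for a complement of $J(u)^\perp$. Set $\psi_ix':=\Phi(x',u)a_i$ for $x'\in\pi$. The $\psi_i$ are linear, and by (3.1.b) the $\psi_ix'$ form a basis of $J(x')$ for every $0\ne x'\in\pi$. We call such a family a *frame* on $\pi$.

Suppose that $\psi_i'$ are linear maps on $\pi$ which send $x$, $y$ and $x+y$ into $J(x)$, $J(y)$ and $J(x+y)$ respectively. Since $J(x)\cap J(y)=0$, the $\psi_i'$ are constant linear combinations of the $\psi_j$. In particular, two frames differ by a constant matrix.

Apply (2.2.a) with the two planes interchanged. Since $N(u,x)=N(v,x)=J(x)^\perp$, the form $\langle R(x,y)\cdot,\cdot\rangle$ vanishes on $J(x)^\perp\times J(x)^\perp$. The same holds with $J(y)$ or $J(x+y)$ in place of $J(x)$. The conditions for $J(x)$ and $J(y)$ give
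$$R(x,y)=\sum_{i,j}\eta_{ij}\,\psi_ix\wedge\psi_jy .\tag{3.1.c}$$
The condition for $J(x+y)$ shows that $\eta$ is symmetric. It is invertible because $R(x,y)$ has rank $2n$. The tensor
$$Q(x,y):=\sum_{i,j}\eta_{ij}\,\psi_ix\otimes\psi_jx\in J(x)\otimes J(x)$$
does not depend on the frame.

*Step 3: $Q(x,y)$ is independent of $y$.* Fix $x$. Let $D_b:J(x)\to V/J(x)$ be the derivative of $J$ at $x$ in the direction $b\in V$. For $\alpha\in J(x)^\perp$, let $\theta(b,\alpha)\in J(x)^*$ be the functional $\xi\mapsto\langle D_b\xi,\alpha\rangle$. Then $\theta$ is bilinear.

Since $\psi_j(x+sy)\in J(x+sy)$, we have $D_y\psi_jx=\psi_jy$ modulo $J(x)$. Regard $Q(x,y)$ as a map from $J(x)^*$ to $J(x)$. Equation (3.1.c) gives
$$R(x,y)\alpha=Q(x,y)\,\theta(y,\alpha)\quad\text{for }(x,y)\in U,\ \alpha\in J(x)^\perp .$$
If $u\in K(x,y)$, then $u\in J(x)^\perp$ and $\theta(y,u)=0$. Set $\alpha=u$ and differentiate in $y$ in the direction $b$ to obtain
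$$\Phi(x,u)b=Q(x,y)\,\theta(b,u)\quad\text{for all }b\in V.$$

If $\Phi(x,u)$ has rank $n$, then $\theta(\cdot,u)$ maps onto $J(x)^*$, so $Q(x,y)$ is determined by $(x,u)$. Thus, at a point of $\mathcal Z$, the derivative of $Q$ in $y$ vanishes on $N(x,u)$ and on $N(x,v)$. By (3.1.a), we may write $Q(x,y)=Q(x)$.

*Step 4: a global frame.* Since $\eta$ is symmetric, (3.1.c) holds with the same $\eta$ when $x$ is replaced by $x+sy$. So $Q(x+sy)=\sum\eta_{ij}\psi_i(x+sy)\otimes\psi_j(x+sy)$. Differentiating at $s=0$ gives
$$\tfrac12\{dQ_x(y)+R(x,y)\}=\sum_{i,j}\eta_{ij}\,\psi_ix\otimes\psi_jy .$$
The left side is linear in $y$.

Fix $x_0$ so that the Zariski open set $O:=\{y:(x_0,y)\in U\}$ is non-empty, and fix a basis $\xi_i$ of $J(x_0)$. At $x=x_0$, the left side equals $\sum_i\xi_i\otimes\phi_iy$ for certain linear maps $\phi_i$ of $V$. For $y\in O$, the $\phi_iy$ form a basis of $J(y)$.

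Let $(x,y)\in U$ with $x,y,x+y\in O$. By Step 2, the $\phi_i$ restrict to a frame on $\operatorname{Span}\{x,y\}$. Thus
$$R(x,y)=\sum_{i,j}\eta_{ij}(x,y)\,\phi_ix\wedge\phi_jy,\qquad Q(x)=\sum_{i,j}\eta_{ij}(x,y)\,\phi_ix\otimes\phi_jx .$$
The second equation shows that $\eta$ does not depend on $y$. The first, with the symmetry of the matrix $\eta$, shows that $\eta(x,y)=\eta(y,x)$. So $\eta$ is constant. We diagonalize it and use continuity to obtain
$$R(x,y)=\sum_i\varepsilon_i\,\phi_ix\wedge\phi_iy\quad\text{for all }x,y\in V.$$

*Step 5: the $\phi_i$ are self-adjoint.* Let $(x,y,u,v)\in\mathcal Z$. The vectors $\phi_ix,\phi_iy$ form a basis of $E(x,y)$, so they are orthogonal to $u$. Similarly, the vectors $\phi_iu$ are linearly independent and orthogonal to $x$ and $y$. By (1.1.b),
$$0=R(x,y)u+R(y,u)x+R(u,x)y=\sum_i\varepsilon_i\{\langle\phi_ix,y\rangle-\langle\phi_iy,x\rangle\}\phi_iu .$$
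Hence $\langle\phi_ix,y\rangle=\langle x,\phi_iy\rangle$ on $U$, and therefore everywhere. ∎

## §4 Vector bundles over projective space

Let $S$ be a spacelike subspace of dimension $q$ and let $0\neq x\in S$. Identify $\mathbb{RP}^{q-2}$ with the space of lines $[b]$ in $S\cap x^\perp$, and let $L$ be the tautological line bundle. The spaces $E(x,b)$ and $K(x,b)$ form vector bundles $E$ and $K$ of ranks $2n$ and $d$. We have $V/K\cong E^*\cong E$, so $E\oplus K$ is trivial. The map $b\otimes z\mapsto R(x,b)z$ shows that $L\otimes E\cong E$. This isomorphism is also the starting point of [7, 15, 16].

Let $h(\ell)$ be the number of integers $0<s\le\ell$ with $s\equiv0,1,2,4$ mod $8$. We use the following results of Adams [1]:

- $\widetilde{KO}(\mathbb{RP}^\ell)$ is cyclic of order $2^{h(\ell)}$, generated by $L-1$;
- $KU(\mathbb{RP}^\ell)=\mathbb Z[L]/(L^2-1,\ 2^{\lfloor\ell/2\rfloor}(L-1))$.

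**4.1 Lemma.**

1. *Let $\ell\le q-6$, or let $\ell=1$ and $q\ge4$. Then $E=n+nL$ in the $KO$ group of any linear subspace $\mathbb{RP}^\ell\subset\mathbb{RP}^{q-2}$.*
2. *If $q\ge11$, then $n+d\ge q-1$. Equivalently, $n\le p+1$.*

*Proof.* Write $E=2n+a(L-1)$ over $\mathbb{RP}^{q-2}$. Then $L\otimes E=2n+(2n-a)(L-1)$, so $a\equiv n$ mod $2^{h(q-2)-1}$. In assertion (1) we have $h(\ell)<h(q-2)$, and the assertion follows.

If $q\ge11$, then $2^{h(q-2)-1}>q-2$. So the total Stiefel-Whitney class is $w(E)=(1+z)^n$ in $\mathbb Z_2[z]/(z^{q-1})$. If $n+d\le q-2$, the identity $(1+z)^nw(K)=1$ would hold in the polynomial ring $\mathbb Z_2[z]$. This is impossible. ∎

The next lemma supplies the hypothesis of Lemma 2.3 in cases where counting dimensions does not. Its proof evaluates a Thom-Porteous class in $K$-theory. Let $\nu$ denote the $2$-adic valuation. By Kummer's theorem, $\nu\binom ab$ is the number of carries in the binary sum of $b$ and $a-b$. In particular $\nu\binom ab\le\log a$.

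**4.2 Lemma.** *Let $k\ge1$. Suppose that $j:=2n+k-q\ge1$ and $k(j+\log q)\le(q-6)/2$. Then $\dim(K(x,b)\cap S)\ge k$ for some $[b]\in\mathbb{RP}^{q-2}$.*

*Proof.* The hypothesis gives $j+k\le q$. Hence $n+k\le q$ and $j\le n$.

Suppose the conclusion fails. Work over $\mathbb{RP}^{q-6}\times(\mathbb{CP}^{q-1})^k$, where $\mathbb{CP}^{q-1}$ is the space of lines in $S_{\mathbb C}$. Let $H_1,\dots,H_k$ be the tautological complex line bundles. The bundle
$$\bigoplus_i\operatorname{Hom}(H_i,(V/K)_{\mathbb C})\ \oplus\ \bigoplus_{i<l}\operatorname{Hom}(H_i,H_l)$$
has a section given by the quotient maps and the Hermitian orthogonal projections. A zero of this section would give $k$ mutually orthogonal lines in $(K\cap S)_{\mathbb C}$. So there is no zero, and the $K$-theory Euler class vanishes.

Put $y_i:=1-H_i$ and $f:=\lfloor(q-6)/2\rfloor$. By Lemma 4.1 (1), the Euler class is, up to a unit,
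$$\prod_i(1-H_i)^n(1-LH_i)^n\prod_{i<l}(y_i-y_l)\in KU(\mathbb{RP}^{q-6})[y_1,\dots,y_k]/(y_1^q,\dots,y_k^q).$$
Apply the ring homomorphism $KU(\mathbb{RP}^{q-6})\to\mathbb Z/2^{f+1}$ which sends $L$ to $-1$. We find that the coefficient of $\prod_iy_i^{q-i}$ in
$$\prod_iy_i^n(2-y_i)^n\prod_{i<l}(y_i-y_l)$$
is divisible by $2^{f+1}$.

Write the last product as a Vandermonde determinant. The coefficient in question is then
$$\pm\det\left(2^{j+i-l}\binom n{j+i-l}\right)_{1\le i,l\le k}=\pm2^{kj}\prod_{a=0}^{k-1}\binom{n+a}j\binom{j+a}j^{-1}.$$
Here we have used the dual Jacobi-Trudi identity and the hook-content formula for the rectangular partition with $j$ rows and $k$ columns [12, §I.3]. This integer is non-zero since $j\le n$. Its valuation is at most
$$kj+k\log q\le(q-6)/2<f+1,$$
which is a contradiction. ∎

## §5 The proof of Theorem 1.3

The operator $\sum_i\varepsilon_i\phi_ix\wedge\phi_iy$ has rank $2n$ if and only if the vectors $\phi_ix,\phi_iy$ are linearly independent. This proves assertion (1). By Lemma 3.1, assertion (2) will follow once we show that $\mathcal Z\ne\emptyset$ and $t\le n$.

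Assume condition (a). If $u$ and $v$ span a $2$ plane in a maximal spacelike subspace $S$, then $\dim(K(u,v)\cap S)\ge q-2n\ge2$. So $\mathcal Z\ne\emptyset$.

By density, we may choose $(x,y,u)\in\mathcal I$ so that $x$ and $y$ span a spacelike $2$ plane and $\operatorname{Rank}\Phi(x,u)=t$. Now let $S$ be a maximal spacelike subspace containing $x$. The space $N(x,u)\cap S$ contains $x$ and has dimension at least $q-2n\ge n+2$. It therefore determines a linear subspace $\mathbb{RP}^n\subset\mathbb{RP}^{q-2}$ on which $u\in K(x,b)$.

By Lemma 2.2 (1), over this subspace $E$ contains the trivial bundle $C(x,u)$ of rank $t$. Either $n=1$ or $n\le q-6$, so Lemma 4.1 (1) shows that $w_n(E)\neq0$ on $\mathbb{RP}^n$. Hence $2n-t\ge n$, that is, $t\le n$.

Under condition (b), $\dim(K(u,v)\cap S)\ge q-2n\ge k$ for every $2$ plane $\operatorname{Span}\{u,v\}\subset S$. If (c) holds and (b) does not, Lemma 4.2 gives this lower bound of $k$ for some $2$ plane in $S$. In both cases Lemma 2.3 applies. ∎

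## §6 A lower bound for the dimension of the kernel

The estimate in this section is a weak form of the bounds of Astey [2] and Davis [3] for bundles over projective spaces. The use of formal group laws to obstruct axial maps is taken from their work. We include a proof, since we need an inequality which is uniform in $n$ and $q$.

We use Drinfeld's deformation ring for a formal group of height $2$ with full level $2$ structure [5, Proposition 4.3]. It is a complete regular local ring $D$ of dimension $2$ and residue characteristic $2$. It carries a formal group law $F$ and regular parameters $\xi,\zeta$ such that $[2]_F(\xi)=[2]_F(\zeta)=0$ and
$$[2]_F(T)=(\text{unit})\cdot T(T-\xi)(T-\zeta)(T-(\xi+_F\zeta)).$$
Now $\xi+_F\zeta=\xi-_F\zeta$ is a unit multiple of $\xi-\zeta$. Comparing coefficients of $T$ gives
$$2=(\text{unit})\cdot\xi\zeta(\xi-\zeta).\tag{6.1.a}$$

**6.1 Lemma.** *Let $\mu$ be a power of $2$ with $4\mu\le n<q$ and $2\log(q/\mu)<\mu$. Then $d\ge q-7-8\mu$.*

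*Proof.* The hypotheses force $\mu\ge8$ and $q>32$. By Lemma 4.1, the bundle $nL\oplus K$ over $\mathbb{RP}^{q-6}$ is stably trivial, and its rank $n+d$ exceeds the dimension of the base. So it is trivial. Projectivizing the inclusion of $nL$ gives a map
$$\mathbb{RP}^{q-6}\times\mathbb{RP}^{n-1}\to\mathbb{RP}^{n+d-1}$$
which pulls the tautological line bundle back to the tensor product of the two tautological line bundles. Put
$$\alpha:=\lfloor(q-5)/2\rfloor,\qquad\beta:=\lfloor n/2\rfloor,\qquad\gamma:=\lceil(n+d)/2\rceil .$$
We obtain a map $\mathbb{RP}^{2\alpha-1}\times\mathbb{RP}^{2\beta-1}\to\mathbb{RP}^{2\gamma-1}$ with the same property.

The space $\mathbb{RP}^{2\alpha-1}$ is the circle bundle of the square of the tautological bundle over $\mathbb{CP}^{\alpha-1}$. The tautological bundle of $\mathbb{CP}^{\alpha-1}$ pulls back to $L_{\mathbb C}$. In complex cobordism, consider the map
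$$MU^*[X,Y]/(X^\alpha,Y^\beta)=MU^*(\mathbb{CP}^{\alpha-1}\times\mathbb{CP}^{\beta-1})\to MU^*(\mathbb{RP}^{2\alpha-1}\times\mathbb{RP}^{2\beta-1}).$$
Its kernel is the ideal $([2](X),[2](Y))$. Indeed, the source is concentrated in even degrees, so a first Gysin sequence identifies $MU^{\rm even}(\mathbb{RP}^{2\alpha-1}\times\mathbb{CP}^{\beta-1})$ with its quotient by $[2](X)$. A second Gysin sequence then gives the kernel.

The Euler class of $L_{\mathbb C}$ over $\mathbb{RP}^{2\gamma-1}$ has vanishing $\gamma$-th power. So the $\gamma$-th power of the formal sum of $X$ and $Y$ lies in this kernel. By Quillen's theorem [14], there is a ring homomorphism $MU^*\to D$ which classifies $F$. Sending $X$ to $\xi$ and $Y$ to $\zeta$, we obtain
$$(\xi-\zeta)^\gamma\in(\xi^\alpha,\zeta^\beta)\subset D.\tag{6.1.b}$$

Set $i:=\mu(\lfloor\alpha/\mu\rfloor-1)\ge0$ and $j:=\mu(\lfloor\beta/\mu\rfloor-1)\ge0$. The ideal $\mathfrak a:=(\xi^{i+\mu},\zeta^{j+\mu})$ contains $(\xi^\alpha,\zeta^\beta)$. We show that $(\xi-\zeta)^{i+j}\notin\mathfrak a$. We have
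$$(\xi-\zeta)^{i+j}\equiv\sum_{|e|<\mu}\pm\binom{i+j}{i+e}\xi^{i+e}\zeta^{j-e}\pmod{\mathfrak a},\tag{6.1.c}$$
where terms with a negative exponent are omitted.

Let $s:=\nu\binom{i+j}i$. Since $i$ and $j$ are multiples of $\mu$ and $i+j\le q$, Kummer's theorem gives $s\le\log(q/\mu)$. So $2s<\mu$. For $0<e<\mu$,
$$\binom{i+j}{i+e}\Big/\binom{i+j}i=\frac j{i+e}\prod_{l=1}^{e-1}\frac{j-l}{i+l}$$
has valuation $\nu(j)-\nu(e)>0$. The same reasoning applies for $-\mu<e<0$. Thus every coefficient in (6.1.c) with $e\neq0$ is divisible by $2^{s+1}$.

The graded ring associated to the maximal ideal of $D$ is a polynomial ring in $\xi$ and $\zeta$. By (6.1.a), the initial form of the right side of (6.1.c) is a non-zero multiple of $\xi^{i+s}\zeta^{j+s}(\xi-\zeta)^s$. It contains the monomial $\xi^{i+2s}\zeta^{j+s}$.

On the other hand, $\xi^{i+\mu},\zeta^{j+\mu}$ is a regular sequence in the graded ring. So the initial form of any element of $\mathfrak a$ lies in the ideal generated by these two monomials. As $2s<\mu$, we conclude that $(\xi-\zeta)^{i+j}\notin\mathfrak a$.

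By (6.1.b), $\gamma>i+j>\alpha+\beta-4\mu$. Hence $n+d+1>(q-6)+(n-1)-8\mu$, and the Lemma follows. ∎

## §7 The proof of Theorems 1.2 (1) and 1.4

**7.1 Lemma.** *If there is an admissible $n$-tuple with $n\ge2$, then $p\ge q$.*

*Proof.* Let $S$ be a maximal spacelike subspace. Any two vectors of $S$ lie in a spacelike $2$ plane. So the map $(x_1,x_2)\mapsto\phi_1x_1+\phi_2x_2$ from $S\oplus S$ to $V$ is injective, and $2q\le p+q$. ∎

**7.2 The proof of Theorem 1.2 (1).** In each case $p<q$ and $q\ge11$. Let $R$ have rank $2n>0$. If $n=1$, the conclusion is Theorem 1.3. We suppose $n\ge2$ and derive a contradiction. By Lemma 7.1, all three conditions of Theorem 1.3 (2) fail. In particular $2n>q-k$. Also $n<q$, since $2n\le m<2q$.

*Case (a).* Put $\lambda:=\log q\ge15$. Then $k\le2\lambda+5$. Let $\mu$ be the power of $2$ with $2\lambda-10<\mu\le4\lambda-20$. We have $\mu\ge32$, so $2\log(q/\mu)\le2\lambda-10<\mu$. We also have $2n>q-2\lambda-5\ge8\mu$. Lemma 6.1 now gives
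$$2n=m-d\le(2q-1)-(q-7-8\mu)\le q+32\lambda-154 .$$
Consequently
$$k(2n+k-q+\lambda)\le(2\lambda+5)(35\lambda-149)<70\lambda^2\le(q-6)/2 .$$
The last inequality reads $15750\le16381$ at $\lambda=15$, and it persists for larger $\lambda$. So condition (c) of Theorem 1.3 (2) holds, a contradiction.

*Case (b).* By case (a), we may assume $300\le q<2^{15}$. Then $k\le34$, so $2n\ge q-33$ and $n\ge128$. Lemma 6.1 with $\mu=32$ gives $d\ge q-263$. Thus $p=2n+d-q\ge q-296$, a contradiction.

*Case (c).* By Lemma 4.1 (2), $3n+2\le3p+5\le q$. So condition (a) of Theorem 1.3 (2) holds, a contradiction. ∎

**7.3 The proof of Theorem 1.4.** A non-zero Ivanov-Petrova tensor has constant rank, and so has rank $2$ by Theorem 1.2. By [9, Theorem 1.3], for $q\ge5$ the Ivanov-Petrova tensors of rank $2$ are the $\pm R_\phi$ where $\phi$ is self-adjoint, $\ker\phi$ contains no spacelike vector, and $\phi^2=c_0\operatorname{id}$ for some $c_0\in\mathbb R$.

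If $c_0\le0$, then $\phi$ maps a maximal spacelike subspace onto a negative semi-definite subspace of dimension $q$. This is impossible since $p<q$. So $c_0>0$, and rescaling $\phi$ proves assertion (1).

For these tensors, $R(x,y)$ has eigenvalues $\pm\sqrt{-1}\,c\neq0$ when $x,y$ is an orthonormal spacelike pair. Gilkey and Zhang [10] showed that a connected manifold with $q\ge5$ has one of the forms in assertion (2), provided that it is Ivanov-Petrova of rank $2$ at every point and that the operator is not nilpotent at some point; see also [15, Theorem 0.2]. Assertion (2) follows. ∎

## §8 Examples

**8.1 Example.** We prove Theorem 1.2 (2). Give $\mathbb C^q$ the inner product $\operatorname{Re}\sum_iz_iw_i$, which has signature $(q,q)$. Let $V$ be the orthogonal sum of $\mathbb C^q$ and a negative definite space of dimension $p-q$. Let $P$ be the projection onto $\mathbb C^q$. The maps $\phi_1:=P$ and $\phi_2:=\sqrt{-1}\,P$ are self-adjoint.

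Suppose that $x_1$ and $x_2$ lie in a spacelike $2$ plane and that $\phi_1x_1+\phi_2x_2=0$. Then
$$0=\langle Px_1,Px_1\rangle+\langle Px_2,Px_2\rangle\ge\langle x_1,x_1\rangle+\langle x_2,x_2\rangle ,$$
so $x_1=x_2=0$. Thus $(\phi_1,\phi_2)$ is admissible, and $R_{\phi_1}-R_{\phi_2}$ has rank $4$. This is the curvature tensor of the product of the complex sphere $\{\sum z_i^2=1\}\subset\mathbb C^{q+1}$ with a flat timelike factor.

**8.2 Example.** Admissible $n$-tuples exist for all $n$ and $q$. Let $V=(\mathbb R^q)^n$, and let $S$ be the first summand. Define symmetric bilinear forms
$$B_i(x,y):=x_1\cdot y_i+x_i\cdot y_1\qquad(1\le i\le n).$$
If $x$ and $y$ span a $2$ plane in $S$, the $2n$ functionals $B_i(x,\cdot)$ and $B_i(y,\cdot)$ are linearly independent. This remains true for planes in a neighborhood of the compact set of $2$ planes of $S$.

Set $\langle x,y\rangle:=x_1\cdot y_1-c\sum_{i\ge2}x_i\cdot y_i$. For large $c$, every spacelike $2$ plane lies in this neighborhood. The maps defined by $\langle\phi_ix,y\rangle=B_i(x,y)$ are then admissible. So tensors of rank $2n$ exist in signature $((n-1)q,q)$.

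**8.3 Example.** The tensors of rank $4$ in signature $(0,4)$ found in [11] do not come from an admissible pair, by Lemma 7.1. So the hypothesis on $q$ in Theorem 1.3 (2) cannot be omitted.
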